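\documentclass{amsart}
\def\d{\delta}
\def\k{\kappa}
\def\ra{\rightarrow}
\def\h{\hat{\ }}
\def\bZ{{\mathbb Z}}
\def\bF{{\mathbb F}}
\def\bV{{\mathbb V}}
\def\cO{{\mathcal O}}
\def\cM{{\mathcal M}}
\def\cU{{\mathcal U}}
\def\cT{{\mathcal T}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Differential eigenforms mod $p$]{Differential eigenforms mod $p$: a short proof of the Buium--Saha correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2000]{11F32, 11F85}

\begin{abstract}
Buium and Saha matched the classical Hecke eigenforms mod $p$ without constant term with the primitive Hecke eigenvectors of order $1$ among the $\d$-Fourier expansions mod $p$ of $\d$-modular forms. We give a short proof of their theorem. The operator at $p$ is computed from one generating series, multiplicity one is obtained by extracting $p$-th roots, and modularity is deduced in both directions from the lift of Frobenius on the ordinary locus.
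\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to give a simpler proof of the main theorem of Buium and Saha's paper \cite{BS}. No result of \cite{BS} is assumed. From the theory of arithmetic differential equations \cite{char,difmod,book} we need only the definitions and the universal property stated below. The other ingredients are standard facts about modular curves, listed in Section \ref{review}.

In this Introduction we set up the language, state the theorem, and compare our argument with the original one. Throughout, $p\geq 5$ is a prime, $N>4$ is an integer prime to $p$, and $\k\geq 0$ is an integer.

\subsection{$\d$-functions \cite{char,book}}
In this paper a {\it $\d$-ring} is a $p$-torsion free ring with an endomorphism $\phi$ lifting the $p$-power Frobenius; we put $\d a=(\phi(a)-a^p)/p$. Our base $\d$-ring is $R=\widehat{\bZ_p^{ur}}$, with residue field $k$. A hat denotes $p$-adic completion.

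Let $Z\subset{\mathbb A}^m$ be a smooth affine $R$-scheme. The maps $Z(R)\ra R$ given by $a\mapsto\Phi(a,\d a,\dots,\d^ra)$, with $\Phi$ a restricted power series over $R$, are the {\it $\d$-functions of order $r$}. They form a ring $\cO^r(Z)$, with $\cO^0(Z)=\cO(Z)\h$, and $\cO^\infty(Z)=\bigcup_r\cO^r(Z)$ is a $\d$-ring with the following {\it universal property}. Let $C$ be a $\d$-ring over $R$ which is an increasing union of $p$-adically complete subalgebras $C_r$ with $\d C_r\subset C_{r+1}$ (possibly all equal to $C$). Then every $R$-algebra map $\cO(Z)\ra C_0$ extends uniquely to a map of $\d$-rings $\cO^\infty(Z)\ra C$ taking each $\cO^r(Z)$ into $C_r$.

\subsection{$\d$-modular forms \cite{difmod,book}}
Let $X=Y_1(N)_{ord}$ be the open part of $Y_1(N)_R$ on which the Eisenstein form $E_{p-1}$ is invertible. Let $L$ be the line bundle of modular forms of weight one, and consider the ${\mathbb G}_m$-torsor $\bV=\operatorname{Spec}\bigoplus_{j\in\bZ}L^{j}$ over $X$. For $w=\sum w_i\phi^i\in\bZ[\phi]$ and a unit $u$ in a $\d$-ring write $u^w=\prod\phi^i(u)^{w_i}$ and $\deg(w)=\sum w_i$. The space $M^r(w)$ of {\it $\d$-modular forms} of order $r$ and weight $w$ consists of the $G\in\cO^r(\bV)$ with $G(u\cdot a)=u^wG(a)$ for all $u\in R^\times$ and $a\in\bV(R)$.

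\subsection{$\d$-Fourier expansions}
Put $\Lambda_r=R((q))[q',\dots,q^{(r)}]\h$ and $\Lambda=\Lambda_0$. The union $\Lambda_\infty$ of these rings is a $\d$-ring, with
$$\phi\Big(\sum c_mq^m\Big)=\sum\phi(c_m)(q^p+pq')^m,\qquad \d q^{(i)}=q^{(i+1)}.$$
By the universal property, Fourier expansion at the cusp $\infty$ extends to the {\it $\d$-Fourier expansion} $E:\cO^\infty(\bV)\ra\Lambda_\infty$. When a series over $k$ is called the expansion of $G$, we mean that it is $E(G)$ mod $p$. A $\d$-series $f\in k[[q]][q']$ is {\it primitive} if $U(f(q,0))=0$. Here and below
$$U\sum c_mq^m=\sum c_{pm}q^m,\qquad V\sum c_mq^m=\sum c_mq^{pm},\qquad \theta=q\frac{d}{dq},\qquad t=\frac{q'}{q^p}.$$
On $k((q))$ the classical operator $T_{\k+2}(p)$ equals $U$. The Hecke operators $T_\k(n)$ and ``$pT_\k(p)$'' on $\d$-series are recalled in Sections \ref{away} and \ref{atp}. The second one is only partially defined; an eigenvector is understood to be non-zero and to lie in its domain.

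\subsection{Main result}
Let $e=1$ if $\k=0$ and $e=0$ if $\k>0$. For $\varphi\in qk[[q]]$ set
\begin{equation}\label{sharp}
\varphi^\sharp=\theta^{p-2}\varphi-(VU\varphi)\,t+e\,(V^2\varphi)\,t^p\ \in k[[q]][q'].
\end{equation}
The following is \cite[Theorem 1.1]{BS}, together with the explicit form of the correspondence given there.

\begin{theorem}\label{main}
The map $\varphi\mapsto\varphi^\sharp$ is an eigenvalue preserving bijection from the first of the following sets onto the second:

i) the common eigenvectors in $qk[[q]]$ of $T_{\k+2}(p)$ and all $T_{\k+2}(n)$, $(n,p)=1$, that are Fourier expansions of classical modular forms on $\Gamma_1(N)$ over $k$ of weight $\equiv\k+2$ mod $p-1$;

ii) the primitive common eigenvectors in $k[[q]][q']$ of ``$pT_\k(p)$'' and all $nT_\k(n)$, $(n,p)=1$, that are $\d$-Fourier expansions of forms in $M^r(w)$ for some $r\geq0$ and some $w$ with $\deg(w)=\k$.

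Moreover, every series in ii) is the expansion of a form in $M^1(\k)$.
\end{theorem}

\begin{remark}
The inverse map is also explicit. For $f=\sum_jf_jt^j\in k((q))[q']$, with $f_j\in k((q))$, put $\rho(f)=\theta f_0-f_1$. Then for every $\varphi\in qk[[q]]$,
\begin{equation}\label{inverse}
\rho(\varphi^\sharp)=\theta^{p-1}\varphi+VU\varphi=\varphi.
\end{equation}
\end{remark}

\subsection{Comments on earlier work}
The only earlier proof we know is the one in \cite{BS}. It determines the whole domain of ``$pT_\k(p)$'' in $k[[q]][q']$ and then solves the recursions for the coefficients of an eigenvector. For modularity it uses the $\d$-Serre operators of \cite{book}, Katz's generalized $p$-adic modular forms, and the forms $f^1,f^\partial$ of \cite{difmod,Barcau}. We use none of these. The linear map (\ref{sharp}) turns out to intertwine the Hecke operators on all of $qk[[q]]$, and the proof rests on three observations.

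1) The operator at $p$ can be read off from the arithmetic logarithmic derivative of $1-qT$ (Proposition \ref{flat}).

2) For multiplicity one it suffices to know the domain of that operator modulo $p$-th powers, and this takes two differentiations (Lemma \ref{shape}).

3) The inverse map $\rho$ involves only $f_0$ and $f_1$. Both are obtained at once by evaluating a $\d$-modular form, of any order, on a square zero extension of the ring of functions on $X$ (Theorem \ref{down}).

Several ideas come from earlier work. Formula (\ref{sharp}) for eigenforms and the computation (\ref{twist}) are in \cite{BS}, whose Theorem 4.1 is also proved by looking along the diagonal $q_1=q_2$. The logarithmic derivative is the reduction of Buium's $\d$-character of ${\mathbb G}_m$ \cite{char}, and the principle that $\d$-characters produce series in the domain of the operator at $p$ is his; see \cite{eigen} and \cite[Remark 3.3]{BS}. The injectivity in Lemma \ref{jacobian} goes back to \cite[Lemma 9.10]{eigen}. Observation 3) refines a device of \cite{igusa,BS}, where the universal property is applied to Katz's ring with its lift of Frobenius.

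Finally, $\d$-modular forms may have poles at the cusps, and holomorphy at $\infty$ does not by itself give holomorphy at the other cusps. This point is not discussed separately in \cite{BS}. We settle it in Lemma \ref{cusps} by the familiar argument that Hecke operators increase the order of a pole.

\subsection{Plan of the paper}
Sections \ref{away} and \ref{atp} show that $\varphi\mapsto\varphi^\sharp$ intertwines the Hecke operators. Section \ref{mult} shows that its image contains all primitive eigenvectors. Section \ref{modular} treats modularity and completes the proof of Theorem \ref{main}.

\section{Hecke operators away from $p$}\label{away}

\subsection{The logarithmic derivative}
For a unit $u$ of a $\d$-ring let $\psi(u)$ be the class of $\d u/u^p$ mod $p$. Since $\phi(u)/u^p=1+p\,\d u/u^p$ is multiplicative in $u$,
\begin{equation}\label{log}
\psi(uv)=\psi(u)+\psi(v).
\end{equation}
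Note that $\psi(q)=t$ and that $\psi$ commutes with maps of $\d$-rings.

\subsection{The operators $T_j(n)$}
Let $j\in\bZ$ and let $n\geq 1$ be prime to $p$. The operator $\d$ extends uniquely to the \'etale extension $\Lambda_\infty[q^{1/n}]$. For $f\in k((q))[q']$ one defines
$$T_j(n)f=n^{j-1}\sum_{a,b,d}d^{-j}f\big(\zeta_d^bq^{a/d},\d(\zeta_d^bq^{a/d})\big),$$
where $ad=n$, $(a,N)=1$, $0\leq b<d$, and $\zeta_d\in R$ is a primitive $d$-th root of unity. On $k((q))$ this is the classical operator
$$T_j(n)\sum c_mq^m=\sum_m\Big(\sum_{a|(m,n),\ (a,N)=1}a^{j-1}c_{mn/a^2}\Big)q^m.$$
The last formula shows that, on $k((q))$, the operator $T_j(n)$ depends only on $j$ mod $p-1$, commutes with $U$ and $V$, and satisfies $T_{j+2}(n)\theta=n\theta T_j(n)$.

\begin{proposition}\label{equin}
For $\varphi\in qk[[q]]$ we have $nT_\k(n)\varphi^\sharp=(T_{\k+2}(n)\varphi)^\sharp$.
\end{proposition}

{\it Proof}. The $d$-th power of $\zeta_d^bq^{a/d}$ is $q^a$, so $\psi(\zeta_d^bq^{a/d})=(a/d)t=(n/d^2)t$ by (\ref{log}). Hence for $g\in k((q))$ and $i\geq0$,
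\begin{equation}\label{twist}
nT_\k(n)(g\,t^i)=n^{1-i}\,\big(T_{\k+2i}(n)g\big)\,t^i.
\end{equation}
For $i=1$ and $i=p$ the right hand side is $(T_{\k+2}(n)g)t^i$, which takes care of the last two terms of (\ref{sharp}). For the first term, $\k\equiv\k+2+2(p-2)$ mod $p-1$ gives $nT_\k(n)\theta^{p-2}=n^{p-1}\theta^{p-2}T_{\k+2}(n)=\theta^{p-2}T_{\k+2}(n)$.
\qed

\section{Hecke operator at $p$}\label{atp}

\subsection{Symmetric series}
Let $S_1,\dots,S_p$ be the elementary symmetric polynomials in $q_1,\dots,q_p$. The substitution $s_i\mapsto S_i$, $s_i'\mapsto\d S_i$, where $\d q_j=q_j'$, defines a map
$$\iota:A=k[[s_1,\dots,s_p]][s_1',\dots,s_p']\ra B=k[[q_1,\dots,q_p]][q_1',\dots,q_p'].$$
Expanding $S_i(q_1^p+pq_1',\dots,q_p^p+pq_p')$ mod $p^2$ we find
\begin{equation}\label{deltaS}
\iota(s_i')=\sum_j\Big(\frac{\partial S_i}{\partial q_j}\Big)^pq_j'+(\text{a polynomial in }q_1,\dots,q_p).
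\end{equation}
As $k$ is perfect, an element of $A$, $B$ or $k[[q]][q']$ is a $p$-th power exactly when all its partial derivatives vanish.

\begin{lemma}\label{jacobian}
If $\iota(G)$ is a $p$-th power, then so is $G$. The map $\iota$ is injective.
\end{lemma}

{\it Proof}. By (\ref{deltaS}) the Jacobian matrix of $\iota$ is block triangular with determinant $J^{p+1}$, where $J=\det(\partial S_i/\partial q_j)=\pm\prod_{i<j}(q_i-q_j)\neq0$. The chain rule gives the first assertion. So every element of $\ker\iota$ is the $p$-th power of another one. It is then a $p^n$-th power for all $n$, hence constant, hence $0$.
\qed

\begin{definition}[\cite{BS}]
A series $f\in k[[q]][q']$ is {\it Taylor $\d$-$p$-symmetric}, or {\it symmetric} for short, if $\sum_{j=1}^pf(q_j,q_j')=\iota(G)$ for some $G\in A$. In that case put
$$\cU f=G(0,\dots,0,q;\,0,\dots,0,q'),\qquad \cT f=\cU f+e\,f(q^p,0).$$
\end{definition}

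The operators $\cU$ and $\cT$ are those written ``$pU$'' and ``$pT_\k(p)$'' in \cite{BS}; note that $e\equiv p^\k$ and $\d(q^p)\equiv0$ mod $p$.

\begin{remark}\label{frob}
1) The symmetric series form a $k$-vector space on which $\cU$ is linear. Since $\iota$ is defined over $\bF_p$, the operator $Ff=f(q^p,(q')^p)$ preserves this space and commutes with $\cU$.

2) If $h^p$ is symmetric, then $h$ is symmetric and $\cU(h^p)=(\cU h)^p$. Indeed, if $(\sum h(q_j,q_j'))^p=\iota(G)$, then $G=H^p$ by Lemma \ref{jacobian}, and $\iota(H)=\sum h(q_j,q_j')$.
\end{remark}

\subsection{A generating series}
For $\varphi\in qk[[q]]$ put $\varphi^\flat=\theta^{p-2}\varphi-(VU\varphi)\,t$. Then
\begin{equation}\label{flatrules}
\rho(\varphi^\flat)=\varphi,\qquad (V\varphi)^\flat=-(V\varphi)\,t,\qquad \varphi^\sharp=\varphi^\flat-eF\big((V\varphi)^\flat\big).
\end{equation}

\begin{proposition}\label{flat}
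For $\varphi\in qk[[q]]$ the series $\varphi^\flat$ is symmetric and $\cU\varphi^\flat=(U\varphi)^\flat$.
\end{proposition}

{\it Proof}. Put $\beta_n=(q^n)^\flat$, so that $\beta_n=q^n/n$ if $p$ does not divide $n$ and $\beta_n=-q^nt$ if it does. We work in the $\d$-ring $\bZ[q,q',q'',\dots][[T]]$ with $\phi(T)=T^p$, and in its analogues for the variables $q_j$ and $s_i$. Since $\frac1p\binom pn\equiv(-1)^{n-1}/n$ mod $p$ for $0<n<p$,
\begin{equation}\label{gen}
\psi(1-qT)=\frac{\sum_{n=1}^{p-1}q^nT^n/n-q'T^p}{1-q^pT^p}=\sum_{n\geq1}\beta_nT^n.
\end{equation}
Let $P=1-s_1T+s_2T^2-\dots-s_pT^p$ and write $\psi(P)=\sum_{n\geq 1}G_nT^n$, with $G_n$ a polynomial in the $s_i,s_i'$. The substitution $s_i\mapsto S_i$ takes $P$ to $\prod_j(1-q_jT)$. By (\ref{log}) and (\ref{gen}) it follows that
$$\iota(G_n)=\sum_j\beta_n(q_j,q_j').$$
The substitution $(s_1,\dots,s_p)\mapsto(0,\dots,0,q)$ takes $P$ to $1-qT^p$. By (\ref{gen}), with $T^p$ in place of $T$, it takes $G_n$ to $\beta_{n/p}$ if $p|n$ and to $0$ otherwise. This proves the Proposition for $\varphi=q^n$.

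Now $\phi(P)$ has degree one in the $s_i'$, so each $G_n$ lies in the $k[[s_1,\dots,s_p]]$-module spanned by $1,s_1',\dots,s_p'$. If $s_i,s_i',T$ are given the weights $i,pi,-1$, then $P$ and $\phi(P)$ are homogeneous of weight $0$, so $G_n$ is homogeneous of weight $n$. Hence for any $\varphi=\sum c_nq^n$ the sum $\sum c_nG_n$ converges $(s_1,\dots,s_p)$-adically in that module, and we may apply both substitutions to it term by term.
\qed

\begin{corollary}\label{equip}
For $\varphi\in qk[[q]]$ the series $\varphi^\sharp$ is primitive and symmetric, and $\cT\varphi^\sharp=(U\varphi)^\sharp$.
\end{corollary}

{\it Proof}. It is primitive because $U\theta=0$. By (\ref{flatrules}), Remark \ref{frob} and Proposition \ref{flat} it is symmetric, and
$$\cU\varphi^\sharp=(U\varphi)^\flat-eF(\varphi^\flat)=(U\varphi)^\flat+e\,(V^2U\varphi)\,t^p-eV\theta^{p-2}\varphi=(U\varphi)^\sharp-e\,\varphi^\sharp(q^p,0).$$
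\qed

\section{Multiplicity one}\label{mult}

Only the operator at $p$ is used in this section. Our aim is the following.

\begin{theorem}\label{onto}
Let $f\in k[[q]][q']$ be primitive and symmetric, with $\cT f=\lambda f$ for some $\lambda\in k$. Then $f=\varphi^\sharp$ for some $\varphi\in qk[[q]]$.
\end{theorem}

We first show, in two lemmas, that an eigenvector is determined by its eigenvalue and its restriction to $q'=0$.

\begin{lemma}\label{shape}
If $g$ is symmetric and $g(q,0)=0$, then $g=(V\alpha)^\flat+h^p$ with $\alpha\in qk[[q]]$ and $h$ symmetric.
\end{lemma}

{\it Proof}. Let $I=(q_1-q_2)^pB$. By (\ref{deltaS}), the substitution $(q_1',q_2')\mapsto(q_1'+q_2',0)$ changes $\iota(s_i')$ by $(\partial S_i/\partial q_1-\partial S_i/\partial q_2)^pq_2'$, which lies in $I$. So it fixes every element of $\iota(A)$ mod $I$. Applying this to $\sum_jg(q_j,q_j')$ gives
$$g(q_1,q_1'+q_2')-g(q_1,q_1')-g(q_2,q_2')\in I.$$
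The ideal $I$ is stable under all partial derivatives. Differentiate with respect to $q_2$ and set $q_1=q_2$: this gives $\partial g/\partial q=0$. Differentiate instead with respect to $q_2'$ and set $q_1=q_2$, $q_2'=0$: this shows that $c:=\partial g/\partial q'$ does not involve $q'$.

Therefore $c\in k[[q^p]]$, and both partial derivatives of $g-cq'$ vanish, so $g=cq'+h^p$ for some $h$. Writing $-q^pc=V\alpha$ we have $\alpha\in qk[[q]]$ and $cq'=(V\alpha)^\flat$. By Proposition \ref{flat} the series $h^p$ is symmetric, and by Remark \ref{frob} so is $h$.
\qed

\begin{lemma}\label{rigid}
If $g$ is symmetric, $g(q,0)=0$, and $\cU g=\lambda g$ for some $\lambda\in k$, then $g=0$.
\end{lemma}

{\it Proof}. Take a counterexample $(g,\lambda)$ with $g$ of least degree in $q'$; this degree is positive. Write $g=(V\alpha)^\flat+h^p$ as in Lemma \ref{shape}. By Proposition \ref{flat} and Remark \ref{frob} the equation $\cU g=\lambda g$ reads
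$$\alpha^\flat+(\cU h)^p=\lambda(V\alpha)^\flat+\lambda h^p.$$
Apply $\rho$, which kills $p$-th powers. We get $\alpha=\lambda V\alpha$, and since $\alpha\in qk[[q]]$ this forces $\alpha=0$. Thus $g=h^p$, and $(h,\lambda^{1/p})$ is a counterexample of smaller degree.
\qed

\medskip

{\it Proof of Theorem \ref{onto}}. Put $f_0=f(q,0)$ and $\varphi=\sum_{i\geq0}\lambda^iV^i\theta f_0\in qk[[q]]$. Since $U\theta=0$ and $UV=1$, we have $U\varphi=\lambda\varphi$, so $\cT\varphi^\sharp=\lambda\varphi^\sharp$ by Corollary \ref{equip}. Since $\theta V=0$ and $Uf_0=0$, we have $\varphi^\sharp(q,0)=\theta^{p-1}f_0=f_0$. Hence $g=f-\varphi^\sharp$ is symmetric, $g(q,0)=0$, and $\cU g=\cT g=\lambda g$. By Lemma \ref{rigid}, $g=0$.
\qed

\section{$\d$-modular forms}\label{modular}

\subsection{Review of the ordinary locus \cite{Katz,Gross}}\label{review}
We write $y(q)$ for the Fourier expansion of a function or form $y$ on $X$. For $j\in\bZ$ let $\cM_j\subset k((q))$ be the space of expansions of sections of $L^j$ over $X\otimes k$. Since $X$ is affine, each such section lifts to a form in $M^0(j)$. We use the following standard facts.

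\smallskip

(a) A section of $L^j$ over $X\otimes k$ is determined by its expansion. The space $\cM_j$ is spanned by series with coefficients in $\bF_p$, as one sees from the model of the curve that classifies embeddings of $\mu_N$. Also $E_{p-1}(q)\equiv1$ mod $p$, so $\cM_j$ depends only on $j$ mod $p-1$. See \cite[\S\S2, 4]{Gross}.

(b) The bundle $L$ has a basis $x$ over $Y_1(N)$. Indeed the marked point has order $>3$ in every fibre, so the universal curve has, locally and hence globally, a unique equation $\eta^2+a_1\xi\eta+a_2\eta=\xi^3+a_2\xi^2$ with that point at $(0,0)$. This is the Tate normal form, and we take for $x$ its invariant differential.

(c) There is the Kodaira--Spencer isomorphism $\Omega^1_{X/R}\simeq L^2$. Under it a differential with expansion $g\,dq/q$ corresponds to a form with expansion $g$. See \cite[A1.3]{Katz} and \cite[\S2]{Gross}.

(d) Let $\sigma$ be the lift of Frobenius $\sum c_mq^m\mapsto\sum\phi(c_m)q^{pm}$ on $\Lambda$. Division by the canonical subgroup defines a lift of Frobenius on $\cO^0(X)$, also denoted by $\sigma$, which extends $\phi$ on $R$ and satisfies $(\sigma y)(q)=\sigma(y(q))$. This is the Deligne--Tate map; see \cite[Chapter 3]{Katz} and \cite[Chapter II]{Gouvea}.

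(e) A section of $L^j$ over $Y_1(N)\otimes k$ has at each cusp an expansion in $k((z))$, where $z^N=q$. It is a classical modular form if and only if all these lie in $k[[z]]$. For a prime $\ell\neq p$ with $\ell\equiv1$ mod $N$, the Hecke operator $T_\ell$ on such sections acts on the expansion at every cusp by
$$\sum c_mz^m\mapsto\sum(c_{\ell m}+\ell^{j-1}c_{m/\ell})z^m,$$
where $c_{m/\ell}=0$ unless $\ell|m$. See \cite[1.11]{Katz}. (The congruence on $\ell$ keeps the cusps from being mixed. The $\ell$-isogenies take the Tate curve with parameter $z^N$ and point $\zeta_N^az^b$ to the same pair with $z$ replaced by $z^\ell$ or by an $\ell$-th root of $z$.)

\smallskip

On $\bF_p((q))$ the operator $V$ is the $p$-th power map, and $\cM_j=\cM_{pj}=x(q)^{pj}\cM_0$. Moreover $\theta$ kills $x(q)^{pj}$ mod $p$, and $\theta\cM_0\subset\cM_2$ by (c). Thus
\begin{equation}\label{stable}
V\cM_j\subset\cM_j,\qquad\theta\cM_j\subset\cM_{j+2}.
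\end{equation}
Next, $\phi(q^m)=q^{pm}(1+pt)^m$. So for $a\in\Lambda$ we have, in $\Lambda_1$,
\begin{equation}\label{taylor}
\phi(a)\equiv\sigma a+p\,\sigma(\theta a)\,t=\sigma a+\theta(\sigma a)\,t\mod p^2t^2.
\end{equation}

\begin{lemma}\label{cusps}
If $\varphi\in\cM_{\k+2}$ is an eigenvector of all $T_{\k+2}(n)$, $(n,p)=1$, then it is the expansion of a classical modular form over $k$ of weight $\equiv\k+2$ mod $p-1$.
\end{lemma}

{\it Proof}. Multiplying by a high power of $E_{p-1}$ we find a section $y$ of $L^j$ over all of $Y_1(N)\otimes k$, with $j\equiv\k+2$ mod $p-1$, whose expansion is $\varphi$. Choose $\ell$ as in (e). By (a) and (e), $T_\ell y=\lambda y$ for some $\lambda\in k$. If the expansion of $y$ at some cusp had a pole of order $m>0$, that of $T_\ell y$ would have a pole of order $\ell m$, which is impossible.
\qed

\subsection{Application to $\d$-eigenforms}
The next two statements compare $\d$-modular forms with the spaces $\cM_j$. In both, $f=\sum_jf_jt^j\in k((q))[q']$ with $f_j\in k((q))$.

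\begin{theorem}\label{down}
If $f$ is the expansion of a form in $M^r(w)$ with $\deg(w)=\k$, then $f_0\in\cM_\k$ and $f_1\in\cM_{\k+2}$.
\end{theorem}

In the opposite direction we have:

\begin{theorem}\label{up}
If $f_j\in\cM_{\k+2j}$ for all $j$, then $f$ is the expansion of a form in $M^1(\k)$.
\end{theorem}

{\it Proof of Theorem \ref{down}}. By (b) the form equals $x^wG$, where $G\in\cO^r(X)$ is its restriction to the section $x=1$ of $\bV\ra X$. Mod $p$ we have $E(x^w)\equiv x(q)^{w(p)}$, where $w(p)=\sum w_ip^i\equiv\k$ mod $p-1$. So it is enough to treat $G$, that is, the case $w=0$.

Let $\Omega=H^0(X,\Omega^1_{X/R})\h$ and $\varepsilon=dq/q$, and put $da=(\theta a)\varepsilon$ for $a\in\Lambda$. Consider the rings
$$C=\cO^0(X)\oplus\Omega,\qquad C'=\Lambda\oplus\Lambda\varepsilon,$$
in which the second summand is an ideal of square zero. They are $p$-torsion free and $p$-adically complete. On each of them define
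$$\phi(a+\omega)=\sigma a+d(\sigma a).$$
This is a ring homomorphism because $d$ is a derivation. It lifts Frobenius because $d(\sigma a)\equiv d(a^p)\equiv0$ and $(a+\omega)^p\equiv a^p$ mod $p$. So $C$ and $C'$ are $\d$-rings over $R$, and by (d) Fourier expansion is a map of $\d$-rings $C\ra C'$.

Let $\pi:\Lambda_\infty\ra C'$ be the $\Lambda$-algebra map sending $q^{(i)}$ to $\d^iq$, computed in $C'$. There $\phi(q)=q^p+pq^p\varepsilon$, so $\pi(t)=\varepsilon$. The map $\pi$ commutes with $\phi$: on the $q^{(i)}$ by construction, and on $\Lambda$ by (\ref{taylor}).

By the universal property the inclusion $\cO(X)\subset C$ extends to a map of $\d$-rings $\cO^\infty(X)\ra C$. Its composite with $C\ra C'$ agrees with $\pi\circ E$ on $\cO(X)$, hence everywhere. So $\pi(E(G))$ is the expansion of an element of $C$. Its reduction mod $p$ is $f_0+f_1\,dq/q$. Thus $f_0\in\cM_0$ and, by (c), $f_1\in\cM_2$.
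\qed

\medskip

{\it Proof of Theorem \ref{up}}. It suffices to show that $t$ is the expansion of a form in $M^1(-2)$. For $y\in\cO(X)$, the $\d$-function
$$\frac{\phi(y)-\sigma y}{p}=\d y-\frac{\sigma y-y^p}{p}\in\cO^1(X)=M^1(0)$$
has expansion $(\theta y(q))^p\,t$ mod $p$, by (\ref{taylor}). The differentials $dy$ generate $\Omega^1_{X/R}$, so by (b) and (c) there is a finite sum $\sum h_i\,\theta y_i(q)=1$ in $k((q))$ with $y_i\in\cO(X)$ and $h_i\in\cM_{-2}$. Then
$$t=\sum h_i^p\cdot(\theta y_i(q))^p\,t,\qquad h_i^p\in\cM_{-2p}=\cM_{-2},$$
as required.
\qed

\medskip

{\it Proof of Theorem \ref{main}}. The linear map $\varphi\mapsto\varphi^\sharp$ is injective by (\ref{inverse}). By Proposition \ref{equin} and Corollary \ref{equip} its values are primitive and symmetric, and it carries $T_{\k+2}(n)$ and $T_{\k+2}(p)=U$ to $nT_\k(n)$ and $\cT$. So $\varphi$ is a common eigenvector if and only if $\varphi^\sharp$ is, and the eigenvalues agree.

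Let $\varphi$ be in the set i). Then $\varphi\in\cM_{\k+2}$, and (\ref{stable}) gives
$$\theta^{p-2}\varphi\in\cM_\k,\qquad VU\varphi=\varphi-\theta^{p-1}\varphi\in\cM_{\k+2},\qquad V^2\varphi\in\cM_{\k+2}=\cM_{\k+2p}.$$
By Theorem \ref{up}, $\varphi^\sharp$ is the expansion of a form in $M^1(\k)$, so it lies in ii).

Let $f$ be in the set ii). By Theorem \ref{onto}, $f=\varphi^\sharp$ for some $\varphi\in qk[[q]]$, which is then a common eigenvector. By (\ref{inverse}), Theorem \ref{down} and (\ref{stable}), we have $\varphi=\theta f_0-f_1\in\cM_{\k+2}$. By Lemma \ref{cusps}, $\varphi$ lies in i).
\qed

\end{document}
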